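\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\renewcommand{\H}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\m}{\mathbf m}
\newcommand{\ex}{\mathbf x}
\newcommand{\dd}{\mathbf d}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\res}{\llcorner}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1.}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}

\title[Quantitative decoupling of free-discontinuity problems]
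{Quantitative decoupling of free-discontinuity problems in linear elasticity and application to stochastic homogenisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare two Griffith energies with measurable densities, in linear elasticity and in any dimension. If their bulk parts are $\e$-close on uncracked bodies, and their surface parts are $\e$-close on least-area problems, then the full energies are $\e^\gamma$-close in a variational sense. As a consequence we obtain an algebraic rate of convergence in the homogenisation of brittle materials whose elastic moduli and toughness are periodic or random.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with error estimates for the effective behaviour of heterogeneous, linearly elastic, brittle materials. These are described by Griffith energies
\begin{equation}\label{1intro}
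\int_U W(x,e(u))\dx+\int_{J_u}g(x,\nu_u)\,{\rm d}\H^{n-1},
\end{equation}
where $e(u)$ is the symmetrised gradient of a displacement $u\in GSBD^p(U)$, and the jump set $J_u$, with normal $\nu_u$, is the crack.

Our starting point is the work of Marziani and Solombrino \cite{MS}. They prove that non-local energies built on varying densities $W_k$ $\Gamma$-converge to a functional \eqref{1intro}, whose bulk density can be computed from the $W_k$ as if there were no cracks. From this they derive almost sure homogenisation for stationary $W_k$. Such a \emph{decoupling} of bulk and surface terms underlies the whole subject. For energies depending on the full gradient it was proved in \cite{BDV,GP,CDSZ1,CDSZ2}. For \eqref{1intro} it is due to Friedrich, Perugini, and Solombrino \cite{FPS}, who allow for oscillating surface densities when $n=2$. Random energies on piecewise rigid functions are treated in \cite{DoF}.

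All these results rest on compactness and blow-up. They do not tell how well the effective model describes a material with a microstructure of given size $\delta$. The available quantitative theory deals with one term at a time: see \cite{AS} for uniformly convex bulk energies and \cite{BR} for the fluctuations of surface energies. Estimates for the two terms do not simply add up. The crack is unknown, it may branch or be perforated at any scale between $\delta$ and $1$, and elastic energy may concentrate along it.

Our main result, Theorem \ref{thm:main}, is a quantitative form of the decoupling. Take two energies \eqref{1intro}. Suppose that their bulk parts give the same minima up to $\e$ in Dirichlet problems for Sobolev functions, and that the same holds for their surface parts in least-area problems. Then every displacement can be modified by $\e^\gamma$ in measure so that its new energy exceeds the old one by at most $C\e^\gamma$, up to a boundary layer. The dimension is arbitrary, and no convexity, periodicity, or continuity in $x$ is assumed.

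We then apply this to the densities $W(\omega,x/\delta,\cdot)$ and $g(\omega,x/\delta,\cdot)$, assumed convex, stationary, and with finite range of dependence (Theorem \ref{thm:stoch}). In particular, the infima of the corresponding boundary value problems satisfy
\begin{equation}\label{2intro}
\mathbb P\big(|\mathbf M_\delta-\mathbf M_{\rm hom}|>C\delta^\gamma\big)\le C\exp(-\delta^{-\gamma}).
\end{equation}
We know of no rate for the homogenisation of \eqref{1intro} in the literature, even for periodic media. Our exponent $\gamma$ is small and is not expected to be optimal. We work with the energies \eqref{1intro} directly, and do not estimate the further error due to the non-local regularisation in \cite{MS}.

Let us describe the proof. Its core is Theorem \ref{thm:structure}: for a quasi-minimiser, all but an algebraically small part of the energy lies in cubes, of algebraically large size, that are either almost uncracked or split into two almost rigid pieces. In each such cube only one of the two terms in \eqref{1intro} matters. There is no $\e$-regularity theory for measurable densities, and truncations are not available in $GSBD$. We use instead three ingredients.
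\begin{itemize}
\item We count segments with both ends on the crack, in the spirit of \cite{CKN}, and combine this with the slicing argument of \cite{CCF}. This shows that at most scales only two rigid motions are present. It also gives a logarithmic gradient bound, which plays the role that the planar piecewise Korn inequalities (see \cite{Fr}) have in \cite{FPS}.
\item We measure the distance of the crack from the boundaries of quasi-minimal sets. These are produced by minimising a weighted perimeter and have the John property; both ideas come from \cite{JKV,DS}.
\item We show that a concave function of this excess decays geometrically along a tree of cubes. For the Mumford--Shah functional, decay of the energy near the crack was obtained from porosity in \cite{DPF}.
\end{itemize}
In the stochastic part we bound a systematic error by means of concentration, an idea which goes back to Alexander \cite{Al} in first-passage percolation.

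\smallskip\noindent
\textbf{Plan of the paper.} Section \ref{sec:setting} contains the setting and the main result, and Section \ref{sec:prelim} some preliminary tools. Section \ref{sec:two} deals with the approximation of a displacement by two rigid motions, and Section \ref{sec:structure} with quasi-minimisers. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Stochastic homogenisation is the subject of Section \ref{sec:stoch}.

\section{Setting of the problem and main results}\label{sec:setting}
\subsection{Notation}
\begin{enumerate}[label=(\alph*)]
\item We fix $n\ge2$, $1<p<\infty$, $p'=p/(p-1)$, and $q\in(1,p)$ with $\frac1q-\frac1p<\frac1n$;
\item $U\subset\R^n$ is open and bounded, $|A|=\mathcal L^n(A)$, $\H:=\H^{n-1}$, and $\partial^*A$ is the essential boundary of $A$;
\item $A^\rho:=\{x\in A:\dist(x,\partial A)<\rho\}$, and ``near $\partial A$'' means outside a compact subset of $A$;
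\item cubes are open and parallel to the axes; $Q_r(x)$ has centre $x$ and side $r$, $Q_r:=Q_r(0)$; a cube $Q$ has centre $x_Q$ and side $\ell(Q)$, and $tQ$ is its concentric dilate;
\item a \emph{rigid motion} is an affine map with skew-symmetric gradient;
\item $\zeta_s$ is a standard radial mollifier, positive exactly on the ball $B_s$.
\end{enumerate}
The constants $c,C>0$ may change at each occurrence. They depend only on $n$, $p$, $U$, on the constants $c_1,c_2$ below, and on further parameters when indicated.

\subsection{GSBD functions}
We refer to \cite{AFP} for $BV$ and $SBV$, and to \cite{DM} for $GSBD$. The space $GSBD^p(A)$ consists of the $u\in GSBD(A)$ with $e(u)\in L^p$ and $\H(J_u)<\infty$. It is stable under multiplication by characteristic functions of sets of finite perimeter. By slicing \cite[Theorems 8.1 and 9.1]{DM}, for a.e.\ pair $(y,z)$ such that the segment $[y,z]$ lies in $A\setminus J_u$,
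\begin{equation}\label{eq:slice}
|(u(z)-u(y))\cdot(z-y)|\le|z-y|\int_{[y,z]}|e(u)|\,{\rm d}\H^1.
\end{equation}

\subsection{Setting of the problem}
Fix $0<c_1\le c_2$. Let $\mathcal W$ be the class of Carath\'eodory functions $W\colon\R^n\times\mathbb M^{n\times n}_{\rm sym}\to\R$ with
\[
W(x,0)=0,\qquad c_1|\xi|^p\le W(x,\xi)\le c_2(1+|\xi|^p).
\]
Let $\mathcal S$ be the class of Borel functions $g\colon\R^n\times\R^n\to\R$ with
\[
g(x,t\xi)=|t|g(x,\xi)\quad(t\in\R),\qquad c_1|\xi|\le g(x,\xi)\le c_2|\xi|.
\]
The Griffith energy of the pair $(W,g)$ is
\begin{equation}\label{eq:F}
F(u,A):=\int_AW(x,e(u))\dx+\int_{J_u\cap A}g(x,\nu_u)\,{\rm d}\H .
\end{equation}
We treat its two parts with a common notation. For $H=W\in\mathcal W$ we put $\bar p=p$, $\mathcal V(A)=W^{1,p}(A;\R^n)$, and $\D v=e(v)$. For $H=g\in\mathcal S$ we put $\bar p=1$, $\mathcal V(A)=BV(A)$, and $\D v=Dv$. We set
\[
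E_H(v,A):=\int_AH(x,\D v),\qquad
\m_H(\psi,Q):=\inf\{E_H(v,Q):v\in\mathcal V(Q),\ v=\psi\text{ near }\partial Q\}.
\]
In the second case the integral has the usual meaning for a one-homogeneous function of a measure, and the coarea formula reads
\begin{equation}\label{eq:coarea}
E_g(v,A)=\int_\R\int_{A\cap\partial^*\{v>t\}}g(x,\nu)\,{\rm d}\H\,{\rm d}t .
\end{equation}
For $\psi$ of class $C^2$ on $\R^n$ let $[\psi]:=1+\|\D\psi\|_\infty+\|\nabla\D\psi\|_\infty$.

\begin{definition}\label{def:close}
Let $H',H''$ both belong to $\mathcal W$ or both to $\mathcal S$, and let $\e\in(0,1)$. We write $H''\preceq_\e H'$ if
\[
\m_{H''}(\psi,Q_{r+\e^2}(x))\le\m_{H'}(\psi,Q_r(x))+\e[\psi]^{\bar p+1}
\]
for every $\psi$ and every $x,r$ with $Q_{r+\e^2}(x)\subset U$.
\end{definition}

\subsection{Main results}
Definition \ref{def:close} involves no competition between bulk and surface energy. Nevertheless it controls the coupled problem.

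\begin{theorem}[Quantitative decoupling]\label{thm:main}
There are $\gamma=\gamma(n,p,c_1,c_2)>0$ and $C$ with the following property. Let $F',F''$ be the energies \eqref{eq:F} of $(W',g'),(W'',g'')\in\mathcal W\times\mathcal S$. Assume that
\[
W''\preceq_\e W'\qquad\text{and}\qquad g''\preceq_\e g',
\]
and set $\rho:=\e^\gamma$. Then for every open $A\subset U$ and every $u\in GSBD^p(A)$ there is $v\in GSBD^p(A)$, with $v=u$ near $\partial A$, such that
\begin{gather}
\int_A|u-v|\wedge1\dx\le C\rho\,(1+F'(u,A)),\label{eq:main1}\\
F''(v,A)\le F'(u,A)+C\rho\,(1+F'(u,A))+C\big(F'(u,A^\rho)+|A^\rho|\big).\label{eq:main2}
\end{gather}
\end{theorem}

\begin{remark}
The last term in \eqref{eq:main2} is the price for keeping the boundary values. It is of order $\rho$ if $A$ is Lipschitz and $u$ equals a fixed Lipschitz datum in $A^\rho$. If the hypotheses hold in both directions, the theorem quantifies both inequalities in the definition of $\Gamma$-convergence, uniformly on sets of bounded energy.
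\end{remark}

\section{Some preliminary results}\label{sec:prelim}
We begin with three elementary facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $a$ is affine and $|a|\le t$ on a subset of measure $cs^n$ of a ball $B$ of radius $s$, then $\sup_B|a|+s|\nabla a|\le C(c)t$.
\item\label{F2} For every rigid motion $a$ there is an affine subspace $\Pi$ of codimension two with $|a|\ge c|\nabla a|\dist(\cdot,\Pi)$. This follows from the normal form of skew-symmetric matrices.
\item\label{F3} If $A$ is open and $J$ is a Borel set with $\H(J)<\infty$, then $G\mapsto\H(A\cap\partial^*G\setminus J)$ is lower semicontinuous in $L^1$ on sets of finite perimeter. To see this, approximate $J$ from inside by compact sets.
\end{enumerate}
We recall the Korn inequality of \cite{CCS} and the density result \cite[Theorem 1.1]{CC}.

\begin{theorem}[Small jump sets]\label{thm:CCS}
Let $Q$ be a cube, $s\in\{q,p\}$, and $u\in GSBD^s(Q)$. There are $\Sigma\subset Q$ of finite perimeter and $w\in W^{1,s}(Q;\R^n)$ such that $w=u$ in $Q\setminus\Sigma$,
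\[
|\Sigma|\le C\H(J_u\cap Q)^{\frac n{n-1}},\qquad\int_Q|e(w)|^s\le C\int_Q|e(u)|^s.
\]
\end{theorem}

\begin{theorem}[Density]\label{thm:density}
Let $Q$ be a cube and $u\in GSBD^p(Q)$. There are bounded $u_k\in SBV^p(Q;\R^n)$ such that $u_k\to u$ in measure, $e(u_k)\to e(u)$ in $L^p$, and $\H(J_{u_k}\triangle J_u)\to0$.
\end{theorem}

Call a cube $Q$ \emph{light} if $\H(J_u\cap Q)\le\alpha_0\ell(Q)^{n-1}$. Here $\alpha_0$ is so small that the set $\Sigma_Q$ of Theorem \ref{thm:CCS}, for $s=q$, has measure at most $2^{-n-10}|Q|$. By Korn's inequality every light cube carries a rigid motion $a_Q$ with
\begin{equation}\label{eq:light}
\begin{gathered}
\int_{Q\setminus\Sigma_Q}\big(|\nabla u-\nabla a_Q|^q+\ell(Q)^{-q}|u-a_Q|^q\big)\le C\int_Q|e(u)|^q,\\
|\Sigma_Q|\le C\ell(Q)\H(J_u\cap Q).
\end{gathered}
\end{equation}
Set $\mathfrak e(A):={\rm diam}(A)(\fint_A|e(u)|^q)^{1/q}$. Chebyshev's inequality gives
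\begin{equation}\label{eq:light2}
|u-a_Q|\le C\mathfrak e(Q)\quad\text{in $Q$, outside a set of measure }2^{-n-9}|Q|.
\end{equation}

The next lemma lets us ignore a small set in a Dirichlet problem. Its proof uses the truncation method of Lewis \cite{Le}. Note that $\m_W(\psi,Q)$ is also the infimum over $\psi+W^{1,p}_0$, since $E_W$ is strongly continuous.

\begin{lemma}[Competitors with bounded strain]\label{lem:lip}
There is $\beta>0$ with the following property. Let $W\in\mathcal W$, let $\psi$ be Lipschitz with $1+|e(\psi)|\le M$ on a cube $Q$, and let $T\ge1$. Then there is $v\in\psi+W_0^{1,p}(Q;\R^n)$ with $|e(v)|\le CTM$ such that
\[
E_W(v,Q)\le E_W(w,Q\setminus\Sigma)+CT^{-\beta}M^p|Q|+C(TM)^{p-q}\int_\Sigma(1+|e(w)|^q)
\]
for all $w\in\psi+W_0^{1,p}(Q;\R^n)$ and all Borel sets $\Sigma\subset Q$.
\end{lemma}

\begin{proof}
We may assume $|Q|=1$. Set $S=TM$, $\varphi(s)=s^p\wedge S^{p-q}s^q$, and $\tilde W=W\wedge c_2(1+C_1S^{p-q}|\xi|^q)$. Let $\psi+\phi$, with $\phi\in W_0^{1,p}$, minimise $\int_Q\tilde W$ up to $1/T$. Then $\int\varphi(|e(\phi)|)\le CM^p$. Extend $\phi$ by zero and let $h$ be the maximal function of $\nabla\phi$.

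For $t>0$ there is $\phi_t\in W_0^{1,\infty}(Q;\R^n)$ with $|\nabla\phi_t|\le Ct$ and $\phi_t=\phi$ a.e.\ on $\{h\le t\}$; see \cite{DMS}. We fix $C_1$ so large that $\tilde W=W$ at the strains of $\psi+\phi_t$ for $t\le S$. Comparison with $\psi+\phi_t$ gives
\[
\int_{\{h>t\}}\varphi(|e(\phi)|)\le Ct^p|\{h>t\}|+C/T\qquad\text{for }M\le t\le S.
\]
Multiplying by $\beta t^{\beta-1}$, with $\beta\le1$, and integrating we get
\[
I:=\int\varphi(|e(\phi)|)(h\wedge S)^\beta\le C\beta\int(h\wedge S)^{p+\beta}+CM^{p+\beta}.
\]
Now $\nabla\phi$ is the image of $e(\phi)$ under a Calder\'on--Zygmund operator. Split $e(\phi)$ at height $S$, and estimate the two parts in $L^{p+\beta}$ and $L^q$ respectively. Since $|e(\phi)|\le h$, this gives $\int(h\wedge S)^{p+\beta}\le CI$, with $C$ independent of $\beta$. For small $\beta$ we conclude that $S^p|\{h>S\}|\le CT^{-\beta}M^p$. Hence $v=\psi+\phi_S$ satisfies $E_W(v,Q)\le\int_Q\tilde W(x,e(w))+CT^{-\beta}M^p$, and the claim follows.
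\end{proof}

Radial mollifiers preserve affine maps. Thus the (Korn--)Poincar\'e inequality on balls yields
\begin{equation}\label{eq:moll}
\int_A|w-w*\zeta_s|^{\bar p}\le Cs^{\bar p}\int_{\{\dist(\cdot,A)<2s\}}|\D w|^{\bar p}.
\end{equation}

\begin{lemma}[Local comparison]\label{lem:compare}
There are $a_0,\beta'>0$ with the following property. Let $H''\preceq_\e H'$, let $Q\subset U$ have side $r\le1$, and let $\tau<1/8$ satisfy $\tau r\ge4\e^{a_0}$. Let $w\in\mathcal V(Q)$ with $\mathcal M:=\int_Q(1+|\D w|^{\bar p})\le C'$, and let $\Sigma\subset Q$ be a Borel set, empty if $\bar p=1$. Then there is $w'\in\mathcal V(Q)$, with $w'=w$ near $\partial Q$, such that
\[
E_{H''}(w',Q)\le E_{H'}(w,Q\setminus\Sigma)+C\int_{Q^{\tau r}}(1+|\D w|^{\bar p})+\frac C{\tau^n}\Big(\frac{|\Sigma|}{|Q|}\Big)^{\beta'}\mathcal M+C\sqrt\e,
\]
where $C$ depends also on $C'$.
\end{lemma}

\begin{proof}
After subtracting a rigid motion or a constant, $\|w\|_{L^1(Q)}\le C$. Let $\psi=(w\chi_Q)*\zeta_{\tau r/8}$. Then $[\psi]\le C(\tau r)^{-n-2}$, so $\e[\psi]^{\bar p+1}\le C\sqrt\e$ for $a_0=\frac1{2(n+2)(p+1)}$.

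Let $Q'=(1-\tau)Q$. With a cut-off we construct $w_1$ equal to $w$ in $(1-\frac32\tau)Q$ and to $\psi$ near $\partial Q'$. By \eqref{eq:moll} the transition costs at most $C\int_{Q^{\tau r}}(1+|\D w|^{\bar p})$. If $\bar p=1$ we use $w_1$ as a competitor for $\m_{H'}(\psi,Q')$. If $\bar p=p$ we apply Lemma \ref{lem:lip} with $M^p=C\tau^{-n}\mathcal M/|Q|$, and H\"older's inequality, to get
\[
\m_{H'}(\psi,Q')\le E_{H'}(w_1,Q'\setminus\Sigma)+C\tau^{-n}\mathcal M\big(T^{-\beta}+T^{p-q}(|\Sigma|/|Q|)^{1-q/p}\big).
\]
Optimising in $T$ determines $\beta'$. Finally, take an almost optimal competitor for $H''$ in the cube of side $(1-\tau)r+\e^2$, extend it by $\psi$, and join it to $w$ in $(1-\frac12\tau)Q\setminus(1-\frac34\tau)Q$. Definition \ref{def:close} and \eqref{eq:moll} give the claim.
\end{proof}

\section{Approximation by two rigid motions}\label{sec:two}
In this section and the next, $\Lambda\ge1$ is fixed and constants depend only on $n,p,\Lambda$ and the indicated parameters. Given $u\in GSBD^p$ and $\lambda>0$ we set
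\[
f:=(|e(u)|^p+\lambda)^{1/p},\qquad\E:=f^p\mathcal L^n+\H\res J_u .
\]
A set $P$ of locally finite perimeter is \emph{taut} in an open set $A$ if
\[
\H(\partial^*G\cap\partial^*P)\le2\Lambda\,\H(\partial^*G\setminus\partial^*P)\quad\text{for all $G\subset\subset A$ of finite perimeter}.
\]
The \emph{excess} of $u$ in a cube $Q$ is
\[
\ex(Q):=\int_Qf^p+\inf\big\{\H(Q\cap(J_u\triangle\partial^*P)):P\text{ taut in }Q\big\}.
\]
The empty set is taut, so $\ex\le\E$. By restriction, $\sum_i\ex(Q_i)\le N\ex(Q)$ whenever the cubes $Q_i\subset Q$ have overlap at most $N$.

A \emph{splitting} of a cube $Q$ of side $r$ consists of disjoint sets $G_1,G_2\subset Q$ of finite perimeter and rigid motions $a_1,a_2$. Its \emph{cost} is
\[
\sum_{i=1,2}\Big(r^{-p}\int_{G_i}|u-a_i|^p+\H(Q\cap\partial^*G_i\setminus J_u)\Big)+r^{-1}|Q\setminus(G_1\cup G_2)|.
\]
Let $\dd(Q)$ be the infimum of the costs, and $\dd_1(Q)$ the infimum with $G_1=\emptyset$.

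Working \emph{in the units of} $Q_r(x_0)$ means replacing $u$ by $r^{-1/p'}u(x_0+r\,\cdot)$ and $\lambda$ by $\lambda r$. This multiplies $\E,\ex,\dd,\dd_1$ by $r^{1-n}$. All sets below are understood to lie in the domain of $u$.

Let $b_s(y)\in[0,1]$ be the proportion of directions $\xi\in\mathbb S^{n-1}$ for which both segments $[y,y\pm s\xi]$ meet $J_u$.

\begin{lemma}\label{lem:count}
For every Borel set $A$ and every $s_0>0$,
\[
\sum_{s=2^{-j}s_0,\ j\ge0}\frac1s\int_Ab_s\,{\rm d}y\le C\H(J_u\cap\{\dist(\cdot,A)\le s_0\}).
\]
\end{lemma}

\begin{proof}
Fix a line meeting $J_u$ in finitely many points. A point of $A\setminus J_u$ counted at scale $s$ lies in an interval $I$ between two consecutive ones, both within distance $s_0$ of $A$, with $|I|\le2s$. Each such $I$ contributes at most $\sum_{s\ge|I|/2}|I|/s\le4$. We integrate over all lines and use the area formula.
\end{proof}

Fix $K_0>\sqrt n$ with $(1-\sqrt n/K_0)^n\ge0.99$.

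\begin{lemma}\label{lem:see}
Let $Q$ be a light cube of side $s$, let $K\ge K_0$, and let $B=B_{Ks}(x_Q)$. If $\fint_Qb_{Ks}\le\frac1{100}$, then $|u-a_Q|\le C(K)\mathfrak e(B)$ on a subset of $B$ of measure $\frac25|B|$.
\end{lemma}

\begin{proof}
Let $s=1$. For $y\in Q$ the points $z\in B$ with $[y,z]\cap J_u=\emptyset$ have measure at least $\frac12(1-b_K(y))|B_{K-\sqrt n}|$. The average of $\int_{[y,z]}|e(u)|$ over $Q\times B$ is at most $C(K)\mathfrak e(B)$. Also $(a_Q(z)-a_Q(y))\cdot(z-y)=0$. Thus \eqref{eq:slice}, \eqref{eq:light2}, and Chebyshev's inequality show that
\[
|(u(z)-a_Q(z))\cdot(z-y)|\le C(K)\mathfrak e(B)
\]
for a proportion $\frac9{20}$ of the pairs in $Q\times B$. Then for a proportion $\frac25$ of the points $z$ it holds for a proportion $\frac1{20}$ of the points $y$. For such $z$ we apply \ref{F1} in the variable $y$.
\end{proof}

\begin{lemma}[At most two phases]\label{lem:twophase}
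For all $\alpha,M>0$ there are $b_0,L_0>0$ with the following property. If $\H(J_u\cap Q_1)\le M$ and $\int_{Q_1}b_{K_0}\le b_0$, then there are rigid motions $a_1,a_2$ with
\[
\big|\big\{x\in Q_1:\min_i|u-a_i|>L_0\|e(u)\|_{L^q(B_{2K_0})}\big\}\big|\le\alpha.
\]
\end{lemma}

\begin{proof}
Divide $Q_1$ into cubes $R$ of side $s$. Discard those which are not light or have $\fint_Rb_{K_0}>\frac1{100}$. The discarded cubes and the sets $\Sigma_R$ have total volume at most $CMs+100b_0$. We choose $s,b_0$ so that this is below $\alpha/2$.

By Lemma \ref{lem:see} with $K=K_0/s$, for each remaining $R$ we have $|u-a_R|\le C(s)\|e(u)\|_{L^q(B_{2K_0})}$ on $\frac38$ of $B_{K_0+\sqrt n}$. Among any three such sets, two share $\frac1{24}$ of that ball. By \ref{F1}, among any three of the $a_R$ two are within $C(s)\|e(u)\|_{L^q(B_{2K_0})}$ of each other on $Q_1$. So all of them are that close to one of two rigid motions. We conclude by \eqref{eq:light} and Chebyshev's inequality.
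\end{proof}

\begin{lemma}[Logarithmic gradient bound]\label{lem:log}
Let $u\in SBV^p(Q_2;\R^n)$ with $\E(Q_2)\le M$. Let $Y$ be the set of $x\in Q_1$ such that $\E(B_s(x)\cap Q_2)\le Ms^{n-1}$ for all $s>0$. Then
\[
\int_Y\frac{|\nabla u|}{1+|u|}\dx\le C(M).
\]
\end{lemma}

\begin{proof}
Here constants depend on $M$. Let $K\ge K_0$ and $C_1$ be fixed in Step 2, and let $s_0$ be the largest power of $2$ below $1/(10K)$. We use dyadic cubes of side $s\le s_0$, and write $B_Q=B_{K\ell(Q)}(x_Q)$. A \emph{successor} of a light cube $Q$ is a light cube $Q^+\subset B_Q$ of side $2\ell(Q)\le s_0$ with $\sup_{B_Q}|a_Q-a_{Q^+}|\le C_1\mathfrak e(B_Q)$. We fix one successor whenever there is one.

\step{1: chains}
For $x\in Y$ let $Q(x)$ be the largest light cube $Q\ni x$ with $x\notin\Sigma_Q$ and $|u(x)-a_Q(x)|\le1$. Let $d(x)$ be its side. By \eqref{eq:light}, the points at which these conditions fail for the cube of side $s$ have measure at most $Cs$. So $Q(x)$ exists a.e.\ and $|\{d\le s\}|\le Cs$.

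Starting from $Q(x)$, follow successors until reaching a cube $T(x)$ that has none. By induction $x\in B_Q$ for every cube $Q$ of this chain. Since $x\in Y$, we have $\mathfrak e(B_Q)\le C\ell(Q)^{1/p'}$, and therefore
\begin{equation}\label{eq:log1}
|u(x)-a_{T(x)}(x)|\le C.
\end{equation}
Moreover
\[
|\nabla u(x)-\nabla a_{T(x)}|\le|\nabla u(x)-\nabla a_{Q(x)}|+C\sum_{d(x)\le s\le s_0}\Big(\fint_{B_{2Ks}(x)}|e(u)|^q\Big)^{1/q}.
\]
By \eqref{eq:light} and H\"older's inequality on the sets $\{d\le s\}$,
\begin{equation}\label{eq:log2}
\int_Y|\nabla u-\nabla a_{T(x)}|\dx\le C\sum_{s\le s_0}s^{1-1/q}\|e(u)\|_{L^q(Q_2)}\le C.
\end{equation}

\step{2: terminal cubes}
Let $T=T(x)$ have side $s<s_0$. We claim that $\fint_Tb_{Ks}>\frac1{100}$. Otherwise Lemma \ref{lem:see} gives $V\subset B_T$ with $|V|\ge\frac25|B_T|$ on which $|u-a_T|\le C(K)\mathfrak e(B_T)$. We have $\H(J_u\cap B_T)\le M(2Ks)^{n-1}$. Hence the cubes of side $2s$ that are not light or meet $\partial B_T$ fill at most a fraction $C(n,p)(1+M)/K$ of $B_T$. Fix $K$ so that this is below $\frac15$. Then $V$ fills $\frac15$ of some light cube $Q^+\subset B_T$ of side $2s$. By \eqref{eq:light2} and \ref{F1}, $Q^+$ is a successor of $T$ if $C_1$ is large, a contradiction.

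The claim and Lemma \ref{lem:count} give $\sum_T\ell(T)^{n-1}\le C$, the sum being over the distinct cubes $T(x)$. By \eqref{eq:log1} and \ref{F2},
\[
\int_Y\frac{|\nabla a_{T(x)}|}{1+|u|}\dx\le C\sum_T\int_{B_T}\frac{\dx}{\dist(x,\Pi_T)}\le C\sum_T\ell(T)^{n-1}\le C.
\]
Together with \eqref{eq:log2} this proves the lemma.
\end{proof}

The next lemma is a local version of the John property in \cite{DS}.

\begin{lemma}[Taut sets]\label{lem:taut}
Let $P$ be taut in $Q_2$. Then $\Gamma:=Q_2\cap\partial^*P$ is relatively closed, and
\begin{equation}\label{eq:ahlfors}
cs^{n-1}\le\H(\Gamma\cap B_s(y))\le Cs^{n-1}\quad\text{if }y\in\Gamma,\ B_s(y)\subset Q_2 .
\end{equation}
Moreover, for $x\in Q_1\setminus\Gamma$ there are cubes $(R_i)_{i\ge0}$ disjoint from $\Gamma$ such that:
\begin{enumerate}[label=$(\roman*)$]
\item their sides are powers of $2$, each occurring at most $C$ times, and $\ell(R_0)\ge c$;
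\item $R_i\subset Q_{C\ell(R_i)}(x)\subset Q_{1/100}(x)$;
\item $|R_i\cap R_{i+1}|\ge2^{-n}(|R_i|\vee|R_{i+1}|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Test tautness with $P\cap B_s(y)$ and $B_s(y)\setminus P$. This gives the upper bound in \eqref{eq:ahlfors}. With the isoperimetric inequality it also shows that the volume $m(s)$ of either set satisfies $m^{1-1/n}\le Cm'$. So both volumes are at least $cs^n$ when $y$ lies in the support of $D\chi_P$. Hence this support is $\Gamma$, and the lower bound in \eqref{eq:ahlfors} follows. Testing with $P\cap\{|\varphi|>t\}$ and integrating in $t$ we also get
\begin{equation}\label{eq:sob}
\|\varphi\|_{L^{n/(n-1)}(P)}\le C\int_P|\nabla\varphi|\qquad\text{for }\varphi\in C_c^1 .
\end{equation}

We claim that there is $C_*$ with the following property. If $P$ is taut in $B_{C_*s}(x)$ and $B_s(x)\cap\Gamma=\emptyset$, then a path in $B_{C_*s/2}(x)$, at distance at least $s/C_*$ from $\Gamma$, joins $x$ to a point at distance at least $2s$ from $\Gamma$. Granting this, iterate it from $s=\dist(x,\Gamma)\wedge c$ until $s$ reaches a small constant. Each path can be replaced by a chain of boundedly many overlapping cubes of side comparable to $s$. Adding cubes centred at $x$ for the smaller scales, we obtain $(R_i)$.

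Suppose the claim fails. After rescaling we have counterexamples $P_j$ with $x=0$, $s=1$, $C_*=j$. Along a subsequence $P_j\to P$ in $L^1_{\rm loc}(\R^n)$ and $\Gamma_j\to\Gamma$ locally in the Hausdorff sense. The volume bounds pass to the limit, so that $\Gamma=\partial^*P$ and \eqref{eq:ahlfors} holds. So does \eqref{eq:sob}. Let $V$ be the component of $\R^n\setminus\Gamma$ containing $0$. Passing to complements we may assume $V\subset P$. All points of $V$ are within distance $2$ of $\Gamma$, or else the path would exist for large $j$. Hence $|V\cap B_R|\le CR^{n-1}$ for $R\ge1$.

The volume bounds give $\chi_P*\zeta_s\ge3c_0$ on $P\setminus\Gamma$ for some $c_0>0$. Let $\chi_s=\Theta(\chi_V*\zeta_s)$, where $\Theta$ is smooth, $0$ below $c_0$, and $1$ above $2c_0$. Then $\chi_s\to\chi_V$ a.e. If $x\in P\setminus\Gamma$ and $\nabla\chi_s(x)\ne0$, then both $V$ and $P\setminus V$ fill a fixed fraction of $B_s(x)$, and $B_s(x)$ meets $\Gamma$. By \eqref{eq:ahlfors} and Fubini's theorem,
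\[
\int_{P\cap B_R}|\nabla\chi_s|\le C\H\big(\{y\in\Gamma\cap B_{R+2s}:|V\cap B_{3s}(y)|\wedge|(P\setminus V)\cap B_{3s}(y)|\ge cs^n\}\big).
\]
Since $\partial V\subset\Gamma$, the set $V$ has locally finite perimeter. At $\H$-a.e.\ point of $\Gamma$ the set $P$ has density $\frac12$ and $V$ has density $0$ or $\frac12$. So the right-hand side tends to $0$ with $s$. Applying \eqref{eq:sob} to $\varphi\chi_s$ we obtain \eqref{eq:sob} with $V$ in place of $P$. This implies $|V\cap B_R|\ge cR^n$, a contradiction.
\end{proof}

We say that a cube $Q$ is \emph{$(t,\alpha,\Xi)$-separated} if there are rigid motions with
\[
|a_1-a_2|\ge3\Xi\ \text{ on }Q,\qquad|\{x\in Q:\min_i|u-a_i|>t\}|\le\alpha.
\]
We say that it is \emph{$(t,\alpha)$-rigid} if $|\{x\in Q:|u-a_2|>t\}|\le\alpha$ for one rigid motion $a_2$. The point of the next estimate is that it is linear in the excess.

\begin{proposition}[Two-phase Korn--Poincar\'e inequality]\label{prop:poincare}
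For all $\eta,M_0>0$ there are $\alpha>0$, $\Xi\ge1$, and $C$ with the following property. If $\E(Q_2)\le M_0$, $0<t\le1$, and $Q_2$ is $(t,\alpha,\Xi)$-separated, then
\[
\dd(Q_1)\le C\big(t^p+\|f\|^p_{L^q(Q_2)}\big)+\eta\,\ex(Q_2).
\]
If instead $Q_2$ is $(t,\alpha)$-rigid, the same bound holds for $\dd_1(Q_1)$.
\end{proposition}

\begin{proof}
We prove the first statement; for the second, omit $a_1$ and $G_1$ throughout. We shall find a splitting with the given $a_1,a_2$. Thus by Theorem \ref{thm:density}, \ref{F3}, and Fatou's lemma we may assume $u\in SBV^p$, at the price of doubling $t,\alpha,M_0$. Write $X=\ex(Q_2)$. Choose a taut $P$ such that $\mu:=f^p\mathcal L^n+\H\res(J_u\triangle\partial^*P)$ satisfies $\mu(Q_2)\le2X$. Let
\[
Z:=\{x\in Q_1:\mu(Q_s(x))>\alpha_1s^{n-1}\text{ for some }s\le\tfrac1{100}\}.
\]

\step{1: points outside $Z$}
Let $x\in Q_1\setminus(Z\cup\partial^*P)$ be a point of approximate continuity of $u$. For a suitable small constant $\alpha_1$ the cubes $R_i$ of Lemma \ref{lem:taut} are light. By \eqref{eq:light2} and \ref{F1},
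\[
|a_{R_i}(x)-a_{R_{i+1}}(x)|\le C(\mathfrak e(R_i)+\mathfrak e(R_{i+1})),\qquad a_{R_i}(x)\to u(x).
\]
If $\alpha$ is small, the same facts show that $a_{R_0}(x)$ is within $C(t+\|f\|_q)$ of $a_1(x)$ or $a_2(x)$. Hence
\begin{equation}\label{eq:pointwise}
\min_i|u-a_i|\le C(t+\|f\|_q+I)\ \text{ a.e.\ in }Q_1\setminus Z,\quad
I(x):=\!\!\sum_{s=2^{-j}/100}\!\!s\Big(\fint_{Q_s(x)}f^q\Big)^{1/q}.
\end{equation}
Young's inequality and the choice of $q$ give $\|I\|_{L^p(Q_1)}\le C\|f\|_q$. Outside $Z$ we have $I\le C\sum s^{1/p'}$. So the right-hand side of \eqref{eq:pointwise} is there at most a constant $C_2\ge2$.

\step{2: covering $Z$}
For $x\in Z$ choose $s$ as in the definition of $Z$ and at least half the supremum of such values. Vitali's lemma and \eqref{eq:ahlfors} give cubes $S_j$ covering $Z$ with
\[
\sum_j\ell(S_j)^{n-1}\le CX,\qquad\E(2S_j)\le C\ell(S_j)^{n-1}.
\]
Apply Lemma \ref{lem:log} to $u-a_i$ in the units of $S_j$, with a large $M$. By Vitali's lemma again, the points of all the $S_j$ that lie outside the respective sets $Y$ are covered by an open set $O$ with $\H(\partial^*O)+|O|\le CX/M$. Since $\ell(S_j)\le1$, scaling back gives
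\begin{equation}\label{eq:logZ}
\int_{Z\setminus O}\frac{|\nabla(u-a_i)|}{1+|u-a_i|}\dx\le C(M)X.
\end{equation}

\step{3: the splitting}
Let $\Xi>C_2$. By Step 1 and $|a_1-a_2|\ge3\Xi$, the set $Q_1\cap\{C_2<|u-a_i|<\Xi\}$ is essentially contained in $Z$. By \eqref{eq:logZ} and the coarea formula there is $t_i\in(C_2,\Xi)$ with
\[
\H\big(Q_1\cap\partial^*\{|u-a_i|<t_i\}\setminus(J_u\cup O)\big)\le C(M)X\Big/\log\frac{1+\Xi}{1+C_2}.
\]
The sets $G_i=Q_1\cap\{|u-a_i|<t_i\}\setminus O$ are disjoint. They cover $Q_1$ except for $O$ and part of $Z':=Z\cap\{\min_i|u-a_i|>t\}$. We have $|Z'|\le C\alpha^{1/n}|Z|^{1-1/n}\le C\alpha^{1/n}X$. On $G_i$ the minimum in \eqref{eq:pointwise} is attained by $a_i$ and is less than $\Xi$. So the cost of this splitting is at most
\[
C(t^p+\|f\|_q^p)+\Big(\frac CM+\frac{C(M)}{\log\frac{1+\Xi}{1+C_2}}+C\Xi^p\alpha^{1/n}\Big)X.
\]
We choose $M$, then $\Xi$, then $\alpha$.
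\end{proof}

\section{Structure of quasi-minimisers}\label{sec:structure}
We say that $u\in GSBD^p(A)$ is \emph{quasi-minimal in $A$ above scale $r_*$} if
\begin{equation}\label{eq:qm}
\int_Q|e(u)|^p+\H(J_u\setminus J_v)\le\Lambda\Big(\int_Q|e(v)|^p+\H(J_v\setminus J_u)\Big)+\lambda|Q|
\end{equation}
for every cube $Q\subset A$ with $\ell(Q)\ge r_*$ and every $v\in GSBD^p(A)$ with $\{v\ne u\}\subset\subset Q$. This notion is compatible with changes of units. Taking $v=0$ in $tQ$ and letting $t\nearrow1$ we obtain
\begin{equation}\label{eq:upper}
\E(Q)\le C_0\ell(Q)^{n-1}\qquad\text{if }r_*\le\ell(Q)\le2/\lambda .
\end{equation}

\begin{theorem}[Structure of quasi-minimisers]\label{thm:structure}
There are $\kappa,\gamma_0\in(0,1)$ and $C$, depending only on $n,p,\Lambda$, with the following property. Set
\[
\err(Q):=\min\Big\{\dd(Q),\ \E(Q)\Big(\frac{\E(Q)}{\ell(Q)^{n-1}}\Big)^\kappa\Big\}.
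\]
Let $\theta\in(0,1)$ and $\lambda\ell(Q_0)\le1$, and let $u$ be quasi-minimal in $2Q_0$ above scale $\theta\ell(Q_0)$. Then $Q_0$ has a partition into dyadic subcubes $Q$ of side at least $\theta\ell(Q_0)$ with
\[
\sum_Q\err(Q)\le C\theta^{\gamma_0}\E(2Q_0).
\]
\end{theorem}

We first describe the competitors. Let $(G_i,a_i)$ be a splitting of $Q_1$ with cost $d$, and let $T=Q_1\setminus(G_1\cup G_2)$. Let $\tau<\frac18$ and $t\in(\frac12,1-\tau)$. Let $P$ have finite perimeter and satisfy $P\triangle G_1\subset\subset Q_t$. With a cut-off $\varphi$ between $Q_t$ and $Q_{t+\tau}$, define
\begin{equation}\label{eq:comp}
v:=\begin{cases}
a_1\chi_P+a_2(1-\chi_P)&\text{in }Q_t,\\
u+\varphi\sum_i(a_i-u)\chi_{G_i}&\text{outside }Q_t.
\end{cases}
\end{equation}
In $Q_t$ we have $e(v)=0$ and $J_v\subset\partial^*P$. For a.e.\ $t$ the two traces of $v$ on $\partial Q_t$ agree outside $T$. Hence
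\begin{multline}\label{eq:glue}
\int_{Q_{t+\tau}}|e(v)|^p+\H(J_v\setminus(J_u\cup Q_t))\\
\le C\int_{Q_{t+\tau}\setminus Q_t}|e(u)|^p+C\tau^{-p}d+\H(T\cap\partial Q_t).
\end{multline}

\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
Let $u$ be quasi-minimal in $Q_1$ above scale $\frac12$, and let $0<\tau<\frac18$. Then
\[
\ex(Q_{1/2})\le C\Big(\tau\int_{Q_1}f^p+\tau^{-p}\dd(Q_1)+\lambda\Big).
\]
The same holds with $\E$ and $\dd_1$ in place of $\ex$ and $\dd$.
\end{lemma}

\begin{proof}
Take a splitting of cost $d$ and put $\mathcal R=\tau\int_{Q_1}f^p+\tau^{-p}d+\lambda$. By averaging there is $t\in(\frac58,\frac34)$ for which the right-hand side of \eqref{eq:glue} is at most $C\mathcal R$. Write $X(P)=\H(Q_t\cap J_u\setminus\partial^*P)$ and $Y(P)=\H(Q_t\cap\partial^*P\setminus J_u)$. For every $P$ as above, \eqref{eq:qm} in $Q_{t+\tau}$ gives
\begin{equation}\label{eq:cacc}
\int_{Q_t}|e(u)|^p+X(P)\le\Lambda Y(P)+C\mathcal R.
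\end{equation}
If $G_1=\emptyset$, the choice $P=\emptyset$ proves the second statement.

For the first, let $P$ minimise $\H(Q_t\cap\partial^*P)+(2\Lambda-1)Y(P)$ among the sets equal to $G_1$ outside $Q_{1/2}$. A minimiser exists by \ref{F3}. Since $\partial^*(P\triangle G)=\partial^*P\triangle\partial^*G$ up to null sets, $P$ is taut in $Q_{1/2}$. Comparison with $G_1$ gives $2\Lambda Y(P)\le X(P)+2\Lambda d$. With \eqref{eq:cacc} we get $\int_{Q_t}|e(u)|^p+X(P)+Y(P)\le C\mathcal R$.
\end{proof}

\begin{corollary}\label{cor:reverse}
For every $\eta>0$ there are $\alpha>0$, $\Xi\ge1$, and $C_\eta$ with the following property. Let $u$ be quasi-minimal in $Q_8$ above scale $1$, with $\lambda\le\frac14$, and let $0<t\le1$. If $Q_8$ is $(t,\alpha,\Xi)$-separated, then
\[
\ex(Q_2)+\dd(Q_1)\le C_\eta\big(t^p+\|f\|^p_{L^q(Q_8)}\big)+\eta\,\ex(Q_8).
\]
If $Q_8$ is $(t,\alpha)$-rigid, the same bound holds for $\E(Q_2)$.
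\end{corollary}

\begin{proof}
In the units of $Q_4$, use Lemma \ref{lem:cacc} with $\tau=c\eta$. Then use \eqref{eq:upper} and Proposition \ref{prop:poincare} with $c\eta\tau^p$ in place of $\eta$. Note that $\lambda\le\|f\|_{L^q(Q_8)}^p$ and $\dd(Q_1)\le C\dd(Q_4)$.
\end{proof}

Set $\vartheta(Q):=\E(2Q)/\ell(Q)^{n-1}$. We call $Q$ \emph{$m$-admissible} if $\lambda\ell(Q)\le1$ and $u$ is quasi-minimal in $2Q$ above scale $2^{-m}\ell(Q)$.

\begin{lemma}[Selection of a scale]\label{lem:select}
For every $\eta\in(0,1)$ there is $m$ such that every $m$-admissible cube $Q$ has a partition $\mathscr F\cup\mathscr G\cup\mathscr B$ into dyadic subcubes of at most two sizes, both at least $2^{-m}\ell(Q)$, with $\vartheta\le\eta$ on $\mathscr F$ and
\[
\sum_{R\in\mathscr G}(\ex(2R)+\dd(R))\le\eta\,\ex(2Q),\qquad\sum_{R\in\mathscr B}\E(2R)\le\eta\,\ell(Q)^{n-1}.
\]
\end{lemma}

\begin{proof}
Let $Q=Q_1$ and $X=\ex(2Q)\le C$. Consider dyadic subcubes $R$ of side $s\ge2^{-m}$, with $s$ so small that $R^\sharp:=32K_0R\subset\frac32Q$. Call $R$ \emph{active} if $\vartheta(R)>\eta$. Put
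\[
b(R)=\fint_{8R}b_{8K_0s},\qquad\phi(R)=s\Big(\fint_{R^\sharp}f^q\Big)^{p/q}.
\]

\step{1: the first scale}
By Lemma \ref{lem:count}, $\sum_R\ell(R)^{n-1}b(R)\le C$. By \eqref{eq:upper}, the active cubes of side $s$ inside a dyadic cube $R_0$ have total volume at most $C\eta^{-1}s\,\ell(R_0)^{n-1}$. Thus the active cubes satisfy Carleson's packing condition. Carleson's lemma and the maximal inequality in $L^{p/q}$ give
\[
\sum_{R\text{ active}}\ell(R)^{n-1}\phi(R)\le\frac C\eta\int_{2Q}f^p\le\frac C\eta X.
\]
So among any $m'$ generations there is one, of side $s$, in which
\begin{equation}\label{eq:pigeon}
\sum_Rs^{n-1}b(R)\le\frac C{m'},\qquad\sum_{R\text{ active}}s^{n-1}\phi(R)\le\frac{CX}{\eta m'}.
\end{equation}
Put the inactive cubes of this generation in $\mathscr F$. Put the active ones with $b(R)>b_0$ or $\phi(R)>\phi_0$ in $\mathscr B$. For any $b_0,\phi_0>0$, the latter contribute at most $\eta/2$ to the last sum in the statement once $m'$ is large, by \eqref{eq:upper}.

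\step{2: the jump is not small}
Let $R$ be one of the remaining cubes, and work in its units. Let $\alpha,\Xi$ be given by Corollary \ref{cor:reverse} for $\eta'=c\eta$, with $c$ small. Given $\alpha'\le\alpha$, Lemma \ref{lem:twophase} provides $b_0,L_0$ and $a_1,a_2$ such that
\[
\min_i|u-a_i|\le t:=L_0\phi(R)^{1/p}\quad\text{in $8R$, outside a set of measure }\alpha'.
\]
If $|a_1-a_2|\le h_0$ on $8R$, then $8R$ is $(t+h_0,\alpha)$-rigid, and
\[
\eta<\E(2R)\le C_{\eta'}\big((t+h_0)^p+C\phi_0\big)+C\eta'.
\]
This is impossible for a suitable $h_0=h_0(\eta)\le\frac12$, if $\phi_0$ is small. Hence $\sup_{8R}|a_1-a_2|>h_0$.

\step{3: the second scale}
Divide $R$ into dyadic cubes $R'$ of side $\sigma$. Put $R'$ in $\mathscr G$ if $|a_1-a_2|\ge3\Xi\sigma^{1/p'}$ on $8R'$, and in $\mathscr B$ otherwise. If $\sigma$ is small and the second case occurs, then $|\nabla(a_1-a_2)|\ge ch_0$. By \ref{F2} all such $R'$ lie within distance $w=C\Xi\sigma^{1/p'}/h_0\ge\sigma$ of a subspace of codimension two. Their doubles are covered by $Cw^{2-n}$ cubes of side $w$, so $\sum\E(2R')\le Cw$ by \eqref{eq:upper}. There are at most $C\eta^{-1}s^{1-n}$ active cubes. In the original units the total contribution is thus at most $Cw/\eta\le\eta/2$, for a suitable $\sigma=\sigma(\eta)$.

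Now take $\alpha'=\alpha\sigma^n$, which fixes $b_0,L_0$. Then take $\phi_0$ so small that Step 2 applies and $t\le\sigma^{1/p'}$. For $R'\in\mathscr G$, the cube $8R'$ is $(t\sigma^{-1/p'},\alpha,\Xi)$-separated in the units of $R'$. Corollary \ref{cor:reverse} gives, in the original units,
\[
\sum_{R'\in\mathscr G}(\ex(2R')+\dd(R'))\le C(\eta)\sum_{R\text{ active}}s^{n-1}\phi(R)+C\eta'X.
\]
By \eqref{eq:pigeon} this is at most $\eta X$ for large $m'$. Finally, $m$ is determined by $m'$ and $\sigma$.
\end{proof}

The quantity that decays is
\[
\Phi(Q):=\ex(2Q)^{1/2}\,\E(2Q)^{1/2}\,\vartheta(Q)^\kappa .
\]

\begin{lemma}[Cubes with little energy]\label{lem:faint}
There are $\kappa,\vartheta_0\in(0,1)$ and $m$ with the following property. If $\vartheta(Q)\le\vartheta_0$, then $\err(Q)\le\Phi(Q)$. If in addition $Q$ is $m$-admissible, then $\sum_R\Phi(R)\le\frac12\Phi(Q)$, where $R$ runs over a generation of dyadic subcubes of side at least $2^{-m}\ell(Q)$.
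\end{lemma}

\begin{proof}
Let $Q=Q_1$ and $X=\ex(2Q)$. A taut set that is almost optimal for $X$ has perimeter at most $3\vartheta_0$ in $2Q$. By \eqref{eq:ahlfors} it has no boundary in $Q':=\frac74Q$ if $\vartheta_0$ is small. Hence $\E(Q')\le X\le\E(2Q)$, and
\[
\Phi(Q)\ge X^{1+\kappa}\ge\err(Q).
\]

For the second claim we shall find constants $\kappa,C_3$ such that, along any sequence of functions with $\vartheta(Q)\to0$ and $m\to\infty$, and for every small dyadic $s$,
\begin{equation}\label{eq:gehring}
\limsup\ X^{-1-\kappa}\sum_{\ell(R)=s}\E(2R)^{1+\kappa}\le C_3s^{n\kappa}.
\end{equation}
Since $\Phi(R)\le s^{-(n-1)\kappa}\E(2R)^{1+\kappa}$, the claim then follows by contradiction, with $s$ fixed so that $C_3s^\kappa\le\frac14$.

Along a subsequence, $\E/X\stackrel*\rightharpoonup\mu$ in $Q'$ and $f^q/X^{q/p}\rightharpoonup h$ in $L^{p/q}(Q')$. We have $h^{p/q}\mathcal L^n\le\mu$ and $\mu(Q')\le1$. Fix a cube compactly contained in $Q'$, and $\alpha>0$. By \eqref{eq:light} it is eventually $(t,\alpha)$-rigid in its own units, with $t=C(\alpha)\|f\|_q\to0$. So Corollary \ref{cor:reverse} gives in the limit
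\[
\mu(R)\le C_\eta|R|\Big(\fint_{5R}h\Big)^{p/q}+\eta\,\mu(5R)\qquad\text{whenever }5R\subset Q'.
\]
To absorb the last term, fix a cube $R_0\subset Q'$ and let $S$ be the supremum of $|R|^{p/q-1}\mu(R)$ over $5R\subset R_0$. Covering each $R$ by cubes ten times smaller we get $S\le C_\eta(\int_{R_0}h)^{p/q}+C\eta S$. For small $\eta$ it follows that $\mu(R)\le C|R|(\fint_{5R}h)^{p/q}$. By Gehring's lemma \cite[Chapter 6]{Gi}, $h^{p/q}$ is bounded by a constant in $L^{1+\kappa}(\frac32Q)$ for some $\kappa\in(0,1)$. Since $\mu(3R)\le C\int_{15R}h^{p/q}$, we obtain \eqref{eq:gehring}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Call $Q$ \emph{faint} if $\vartheta(Q)\le\vartheta_0$. We subdivide faint cubes by Lemma \ref{lem:faint}, and the others by Lemma \ref{lem:select}. In the second case the doubled subcubes have bounded overlap and lie in $2Q$. In the units of $Q$, the Cauchy--Schwarz inequality and \eqref{eq:upper} give
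\[
\sum_{\mathscr F}\Phi\le C\eta^\kappa\ex(2Q)^{1/2},\qquad\sum_{\mathscr G\cup\mathscr B}\Phi\le C\eta^{1/2}\ex(2Q)^{1/2},
\]
while $\Phi(Q)\ge\vartheta_0^{1/2+\kappa}\ex(2Q)^{1/2}$. So we can fix $\eta\le\vartheta_0$, and then $m$, such that in both cases the sum of $\Phi$ over the subcubes is at most $\frac12\Phi(Q)$. We may also require, in the second case, that
\begin{equation}\label{eq:tree}
\sum_{\mathscr G}\err\le\Phi(Q),\qquad\sum_{R\in\mathscr B}\E(2R)\le\tfrac12\E(2Q).
\end{equation}
The cubes of $\mathscr F$ are faint.

Let $j$ be the largest integer with $2^{-2jm}\ge\theta$. Starting from $Q_0$, subdivide all cubes $j$ times, and call the result $\mathscr T$. Then continue for $j$ more rounds, but now stop at any cube that is faint, or that belongs to a family $\mathscr G$ created in these rounds. All subdivided cubes are $m$-admissible.

The sum of $\Phi$ over $\mathscr T$ and all its descendants is at most $2^{1-j}\Phi(Q_0)$. By Lemma \ref{lem:faint} and \eqref{eq:tree}, the stopped cubes have total error at most $2^{2-j}\Phi(Q_0)\le C2^{-j}\E(2Q_0)$. The other final cubes were put in $\mathscr B$ for $j$ consecutive rounds. By \eqref{eq:upper} and \eqref{eq:tree}, their total error is at most
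\[
C2^{-j}\sum_{R\in\mathscr T}\E(2R)\le C2^{-j}(1+jm)\E(2Q_0),
\]
because $\mathscr T$ contains at most $1+jm$ sizes. The theorem follows with $\gamma_0=1/(4m)$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\e$ small, since otherwise $v=u$ will do. Let $\Lambda=\frac{c_2}{c_1}(1+\frac{c_2}{c_1})$, and let $\kappa,\gamma_0$ be given by Theorem \ref{thm:structure}. With $a_0,\beta'$ from Lemma \ref{lem:compare}, set
\[
\theta=\e^{a_0/5},\qquad\sigma=\theta^{\gamma_0/2},\qquad\tau=\sigma^{a_1},\qquad\rho=\tau^{1/4}.
\]
Here $a_1>0$ is so small that
\begin{equation}\label{eq:param}
\max\big\{\tau^{-p}\sigma,\ \tau^{-2n}\sigma^{\beta'},\ \tau^{-1}\sigma^{1/(n-1)}\big\}\le\tau.
\end{equation}
This defines $\gamma$. Note that $\sqrt\e\le\tau\theta^{2n}$.

\step{1: reduction to a quasi-minimiser}
Among the $w\in GSBD^p(A)$ equal to $u$ near $\partial A$, let $\tilde u$ minimise
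\[
F^\star(w):=F'(w,A)+\frac{c_2}{c_1}F'(w,A^\rho)+\frac1\rho\int_A|w-u|\wedge1\dx
\]
up to $\theta^{2n}$. The normals of two jump sets agree a.e.\ on their intersection, up to sign. Hence $\tilde u$ is quasi-minimal in $A$ above scale $\theta^2$, with $\lambda=C/\rho\ge1$. From now on $\E,\dd,\err$ refer to $\tilde u$. Since $F^\star(\tilde u)\le F^\star(u)+\theta^{2n}$,
\begin{equation}\label{eq:apriori}
\E(A)\le C(F'(u,A)+1/\rho),\qquad\int_A|\tilde u-u|\wedge1\le C\rho(1+F'(u,A)).
\end{equation}

\step{2: the partition}
The \emph{frame} of a cube $Q$ is $Q^{\rm fr}:=\overline Q\setminus(1-4\tau)Q$. Consider a grid of side $\theta$ and its dyadic refinements of side at least $\theta^2$. By averaging we can translate it so that the frames of all these cubes have total $\E$-measure at most $C\tau|\log\theta|\E(A)$. Apply Theorem \ref{thm:structure} to each grid cube $Q_0$ of side $\theta$ with $2Q_0\subset A$. We obtain a family $\mathscr Q$ of disjoint cubes, with sides in $[\theta^2,\theta]$, whose closures cover $A\setminus A^\rho$, and
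\begin{equation}\label{eq:sumerr}
\sum_{Q\in\mathscr Q}\err(Q)\le C\sigma^2\E(A).
\end{equation}
In each $Q\in\mathscr Q$, of side $r$, we shall define $v$, equal to $\tilde u$ near $\partial Q$, with
\begin{equation}\label{eq:local}
F''(v,Q)\le F'(\tilde u,Q)+C\big(\E(Q^{\rm fr})+\tau\E(Q)+(\sigma^{-1}+\tau^{-p})\err(Q)\big).
\end{equation}
We use repeatedly that $\sqrt\e\le\tau|Q|\le\tau\E(Q)$ and, by \eqref{eq:upper}, that $\E(Q)\le C$.

\step{3: almost uncracked cubes}
Suppose $\E(Q)\le\sigma r^{n-1}$. Let $w,\Sigma$ be given by Theorem \ref{thm:CCS} with exponent $p$. Then $|\Sigma|\le C\sigma^{1/(n-1)}r\E(Q)\le C\sigma|Q|$. By averaging there is $t\in(1-\tau,1)$ such that, for $R=tQ$, the traces of $w$ and $\tilde u$ agree on $\partial R\setminus\Sigma$ and
\[
\int_{R^{\tau^2r}}(1+|e(w)|^p)\le C\tau\E(Q),\qquad\H(\Sigma\cap\partial R)\le\frac{C|\Sigma|}{\tau r}\le C\tau\E(Q).
\]
Apply Lemma \ref{lem:compare} to $W''\preceq_\e W'$ in $R$, with $\tau^2$ in place of $\tau$. Let $v=w'$ in $R$ and $v=\tilde u$ in $Q\setminus R$. By \eqref{eq:param}, \eqref{eq:local} holds. The Korn and Poincar\'e inequalities for $w'-w$ also give
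\begin{equation}\label{eq:close}
\int_Q|v-\tilde u|\wedge1\le|\Sigma|+\int_R|w'-w|\le C\theta\E(Q).
\end{equation}

\step{4: the other cubes}
Suppose $\E(Q)>\sigma r^{n-1}$. If $\err(Q)\ne\dd(Q)$, then $\E(Q)\le\sigma^{-1}\err(Q)$, and $v=\tilde u$ satisfies \eqref{eq:local}.

Otherwise take a splitting $(G_i,a_i)$ of $Q$ with cost $d\le\err(Q)+\tau^{p+1}\E(Q)$. Up to a set of measure $d$, the boundary of $G_1$ in $Q$ lies in $J_{\tilde u}$. Apply Lemma \ref{lem:compare} to $g''\preceq_\e g'$ and $w=\chi_{G_1}$ in $R=(1-2\tau)Q$. By \eqref{eq:coarea}, a superlevel set $P$ of $w'$, extended by $G_1$, satisfies $P\triangle G_1\subset\subset R$ and
\[
\int_{R\cap\partial^*P}g''(x,\nu)\,{\rm d}\H\le F'(\tilde u,Q)+C\big(d+\E(Q^{\rm fr})+\sqrt\e\big).
\]
In the units of $Q$, define $v$ by \eqref{eq:comp} with this $P$. We choose $t\in(1-2\tau,1-\tau)$ so that the last term in \eqref{eq:glue} is at most $C/\tau$ times the cost. Since $W''(x,0)=0$, \eqref{eq:glue} gives \eqref{eq:local}.

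\step{5: conclusion}
Set $v=\tilde u$ outside the cubes of $\mathscr Q$. In $A^\rho$ we have $F''(\tilde u,A^\rho)\le\frac{c_2}{c_1}F'(\tilde u,A^\rho)+c_2|A^\rho|$. We sum \eqref{eq:local} and use \eqref{eq:param}, \eqref{eq:sumerr}, and the choice of the grid. This gives
\[
F''(v,A)\le F^\star(\tilde u)+c_2|A^\rho|+C\rho^2\E(A).
\]
Now \eqref{eq:main2} follows from $F^\star(\tilde u)\le F^\star(u)+\theta^{2n}$ and \eqref{eq:apriori}. The cubes of Step 4 have total volume at most $\theta\sigma^{-1}\E(A)\le\rho^2\E(A)$. With \eqref{eq:close} and \eqref{eq:apriori} this gives \eqref{eq:main1}.
\end{proof}

\section{Stochastic homogenisation}\label{sec:stoch}
Let $(\Omega,\mathcal T,\mathbb P)$ be a probability space. We consider jointly measurable random integrands $W(\omega,x,\xi)$ and $g(\omega,x,\xi)$, each of which satisfies:
\begin{enumerate}[label=$(h\arabic*)$]
\item\label{h1} for every $\omega$ it belongs to $\mathcal W$, respectively $\mathcal S$, and is convex in $\xi$; moreover $g(\omega,\cdot,\cdot)$ is upper semicontinuous;
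\item its law is invariant under translations of $x$ by vectors of $\Z^n$;
\item\label{h3} its restrictions to any two open subsets of $\R^n$ at distance at least $1$ are independent.
\end{enumerate}
Periodic media and random checkerboards are included. Let $u_\xi(x):=\xi x$. For $H\in\{W,g\}$ and $L\in\mathbb N$ set
\[
H_L(\xi):=L^{-n}\,\mathbb E\,\m_H(u_\xi,(0,L)^n),\qquad H_{\rm hom}:=\lim_{L\to\infty}H_L=\inf_LH_L.
\]
The limit exists by subadditivity. It is convex, and $W_{\rm hom}\in\mathcal W$, $g_{\rm hom}\in\mathcal S$. The function $W_{\rm hom}$ is the one found in \cite{MS}. Let $H^\delta(x,\xi)=H(\omega,x/\delta,\xi)$, and let $F_\delta$ and $F_{\rm hom}$ be the energies \eqref{eq:F} of $(W^\delta,g^\delta)$ and $(W_{\rm hom},g_{\rm hom})$.

\begin{theorem}[Quantitative stochastic homogenisation]\label{thm:stoch}
Assume \ref{h1}--\ref{h3}. There are $\gamma=\gamma(n,p,c_1,c_2)>0$, a constant $C$, and a random variable $\delta_0$ with
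\[
\mathbb P(\delta_0<\delta)\le C\exp(-\delta^{-\gamma})\qquad\text{for all }\delta>0,
\]
such that the following holds for every $\delta\le\delta_0(\omega)$. The conclusion of Theorem \ref{thm:main} is valid with $\rho=\delta^\gamma$, both for $(F',F'')=(F_\delta,F_{\rm hom})$ and for $(F',F'')=(F_{\rm hom},F_\delta)$.
\end{theorem}

\begin{corollary}[Boundary value problems]\label{cor:dirichlet}
Let $A\subset\subset U$ be open and convex, and let $h\in C^2(\R^n;\R^n)$. Let $\mathbf M_\delta(A)$ and $\mathbf M_{\rm hom}(A)$ be the infima of $F_\delta(\cdot,A)$ and $F_{\rm hom}(\cdot,A)$ over the $u\in GSBD^p(A)$ equal to $h$ near $\partial A$. Then
\[
|\mathbf M_\delta(A)-\mathbf M_{\rm hom}(A)|\le C(A,h)\,\delta^\gamma\qquad\text{for all }\delta\le\delta_0(\omega).
\]
\end{corollary}

\begin{proof}
We may assume that $0\in A$ and that $\rho=\delta^\gamma$ is small. Take $t=1+C\rho$ such that $A$ misses $(tA)^\rho$ and $t^{-1}A$ misses $A^\rho$. Extending competitors by $h$, Theorem \ref{thm:stoch} gives
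\[
\mathbf M_{\rm hom}(tA)-C\rho\le\mathbf M_\delta(A)\le\mathbf M_{\rm hom}(t^{-1}A)+C\rho.
\]
By extension alone, the same bounds hold for $\mathbf M_{\rm hom}(A)$. If $h+\phi$ is a competitor in $tA$, then $h+t^{-2}\phi(t^2\cdot)$ is one in $t^{-1}A$. As $W_{\rm hom}$ is convex with $p$-growth, this gives $\mathbf M_{\rm hom}(t^{-1}A)\le\mathbf M_{\rm hom}(tA)+C\rho$.
\end{proof}

By Theorem \ref{thm:main}, it remains to estimate the two uncoupled problems.

\begin{proposition}\label{prop:stoch}
Let $H\in\{W,g\}$. There are $k'$ and $N_0$ with the following property. For each integer $N\ge N_0$, with probability at least $1-2e^{-N}$,
\[
H^\delta\preceq_\e H_{\rm hom}\ \text{ and }\ H_{\rm hom}\preceq_\e H^\delta\qquad\text{for }\e=N^{-1/2}\text{ and all }\delta\in[e^{-\sqrt N},N^{-k'}].
\]
\end{proposition}

\begin{proof}
By \ref{h1}, mollification, and Reshetnyak's continuity theorem, for $C^2$ data $\m_g$ can be computed in $W^{1,1}$. So in both cases we minimise over $\psi+W_0^{1,\bar p}$, and all infima are measurable by separability. Let $\|\cdot\|$ be the averaged $L^{\bar p}$ norm on $Q$. Convexity and growth give
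\begin{equation}\label{eq:mlip}
|\m_H(\psi,Q)-\m_H(\psi',Q)|\le C|Q|(1+\|\D\psi\|+\|\D\psi'\|)^{\bar p-1}\|\D\psi-\D\psi'\|.
\end{equation}
Let $L=N^k$, with $k\ge3$ chosen in Step 1, and let $Q=(0,L)^n$. Call \emph{blocks} the cubes $Nz+(0,N-1)^n\subset Q$, $z\in\Z^n$. Let $\tilde H$ equal $H$ on the blocks and $c_2(1+|\xi|^{\bar p})$ elsewhere. Set
\[
\bar\m(\psi):=\mathbb E\,\m_{\tilde H}(\psi,Q),\qquad\bar H(\xi):=L^{-n}\bar\m(u_\xi)\ge H_L(\xi).
\]
Both are deterministic and convex, and $\bar\m$ satisfies \eqref{eq:mlip}.

\step{1: uniform concentration}
For $M\ge1$ let $\mathcal K_M$ be the set of $\psi\in C^2(\overline Q)$ with $|\D\psi|+L|\nabla\D\psi|\le N^{n+2}M$. In this step the exponents in $N^C$ do not depend on $k$. Fix $\psi\in\mathcal K_M$. If $\bar p=1$, let $Z=\m_{\tilde H}(\psi,Q)$. If $\bar p=p$, let $Z$ be the same infimum under the constraint $|e(v)|\le N^CM$. By Lemma \ref{lem:lip} we can arrange that this changes it by at most $M^pL^n/N$.

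By \ref{h3}, $Z$ is a function of independent variables, one for each block. Let $\Delta_i$ be the largest increase of $Z$ caused by changing the integrand in the $i$-th block. Keeping an almost optimal $v$ as a competitor shows that $\sum_i\Delta_i\le N^CM^{\bar p}L^n$. Also $\Delta_i\le N^CM^{\bar p}L$. For $\bar p=p$ this follows from the constraint. For $\bar p=1$, truncate $v$ to the range of $\psi$, and replace it by $\psi$ in the block, using a cut-off in a unit neighbourhood of the block.

We use the following inequality \cite[Corollary 3]{BLM}: if $\sum_i\Delta_i^2\le V$, then $\mathbb P(Z<\mathbb EZ-t)\le e^{-t^2/(4V)}$. It gives
\[
\mathbb P\big(\m_{\tilde H}(\psi,Q)<\bar\m(\psi)-2M^{\bar p}L^n/N\big)\le\exp(-L^{n-1}N^{-C}).
\]
The set $\{\D\psi:\psi\in\mathcal K_M\}$ has an $N^{-C}M$-net, in the uniform norm, with at most $\exp(N^{C'})$ elements. So for large $k$, by \eqref{eq:mlip} and a union bound, the following holds with probability at least $1-e^{-N}$:
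\begin{equation}\label{eq:unif}
\bar\m(\psi)\le\m_{\tilde H}(\psi,Q)+CM^{\bar p}L^n/N\qquad\text{for all }\psi\in\mathcal K_M,\ M=2^j\le e^N,
\end{equation}
and likewise for all the translates $H(\cdot+z)$ with $z\in\Z^n$, $|z|\le e^N$.

\step{2: averaging over translations}
Assume \eqref{eq:unif}. Let $A\subset B_{e^{N/2}}$ be open and let $A^+$ be its $CL^2$-neighbourhood. Let $w\in W^{1,\bar p}(A^+)$, and put $G=1+|\D w|^{\bar p}$. Suppose $\mathcal M:=\int_{A^+}G\le e^{N/2}$. Let $\hat w=w*\zeta_{L/N}$, and define a probability kernel $\mathsf k$ by
\[
w*\mathsf k=L^{-2n}\sum_{y\in\{1,\dots,L^2\}^n}\hat w(\cdot+y).
\]
We claim that
\begin{equation}\label{eq:low}
\int_A\bar H(\D(w*\mathsf k))\le E_H(w,A^+)+C\mathcal M/N.
\end{equation}

For $z\in\Z^n$ with $z+3Q\subset A^+$ we have $\hat w(z+\cdot)\in\mathcal K_M$, for some $M=2^j$ with $M^{\bar p}L^n\le C\int_{z+3Q}G$. Let $S$ be the union of the $3L/N$-neighbourhood of $\partial Q$ and the part of $Q$ outside the blocks. Joining $w$ to $\hat w$ near $z+\partial Q$, and using \eqref{eq:moll} and \eqref{eq:unif}, we get
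\[
\bar\m(\hat w(z+\cdot))\le E_H(w,z+Q)+C\int_{z+S}G+\frac CN\int_{z+3Q}G.
\]
Almost every point lies in $L^n$ of the sets $z+Q$, $z\in\Z^n$, and in at most $CL^n/N$ of the sets $z+S$. Summing over $z$ and using the convexity of $\bar\m\ge0$, we obtain
\begin{equation}\label{eq:sumz}
L^{-n}\sum_{z:\ (z+Q)\cap A\ne\emptyset}\bar\m\big((w*\mathsf k)(z+\cdot)\big)\le E_H(w,A^+)+C\mathcal M/N.
\end{equation}
Away from a boundary layer of width $CL$, the kernel $\mathsf k$ equals $L^{-2n}(1+O(N/L))$ on a cube of side $L^2$. Hence $\|\mathsf k(\cdot+y)-\mathsf k\|_{L^1}\le C/N$ for $|y|\le\sqrt nL$. Such translations therefore change $\D(w*\mathsf k)$ by at most $C\mathcal M^{1/\bar p}/N$ in $L^{\bar p}$. In each term of \eqref{eq:sumz}, use \eqref{eq:mlip} to replace the datum by $u_\xi$ with $\xi=\D(w*\mathsf k)(x)$, and average over $x\in z+Q$. H\"older's inequality then gives \eqref{eq:low}.

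\step{3: the cell formula}
Let $|\xi|\le1$. Take an almost optimal $w$ for $\m_H(u_\xi,(0,L^3)^n)$, extended by $u_\xi$. Apply \eqref{eq:low} in the $CL^2$-neighbourhood of that cube, where $\D(w*\mathsf k)$ has mean $\xi$. Jensen's inequality and taking expectations give $H_L(\xi)\le H_{L^3}(\xi)+C/N$. We iterate with $N^3,N^9,\dots$ in place of $N$. For $t\ge1$ the integrand $t^{-\bar p}H(x,t\xi)$ satisfies the same assumptions as $H$. Hence
\[
H_L(\xi)\le H_{\rm hom}(\xi)+C(1+|\xi|^{\bar p})/N\qquad\text{for all }\xi.
\]
A lattice cube of side $L^2$ is the union of $L^n$ cubes of side $L$, which form $2^n$ families of independent ones. We use subadditivity, Hoeffding's inequality, a $1/N$-net in $\xi$, and \eqref{eq:mlip}. With probability at least $1-e^{-N}$,
\begin{equation}\label{eq:up}
L^{-2n}\m_H(u_\xi,z+(0,L^2)^n)\le H_{\rm hom}(\xi)+C(1+|\xi|^{\bar p})/N
\end{equation}
for all $z\in\Z^n$ and all $\xi$ with $|z|,|\xi|\le e^N$.

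\step{4: conclusion}
Assume \eqref{eq:unif} and \eqref{eq:up}, and let $k'=2k+n+4$. Take $\psi$ and $Q_r(x)$ as in Definition \ref{def:close}, and recall that $\e^2=1/N$. It suffices to prove both inequalities with the error $C[\psi]^{\bar p+1}/N$. This is trivial if $[\psi]\ge N$, so let $[\psi]\le N$.

First let $w$ be almost optimal for $\m_{H^\delta}(\psi,Q_r(x))$, extended by $\psi$. Let $\mathsf k_\delta$ be the rescaled kernel, whose support has size $C\delta L^2\ll1/N$. Then $\psi+(w-\psi)*\mathsf k_\delta$ is a competitor in $Q_{r+1/N}(x)$, and $|\D\psi-\D\psi*\mathsf k_\delta|\le[\psi]/N$. After rescaling, \eqref{eq:low} and $\bar H\ge H_{\rm hom}$ give $H_{\rm hom}\preceq_\e H^\delta$.

Next let $w$ be almost optimal for $\m_{H_{\rm hom}}(\psi,Q_r(x))$, extended by $\psi$. Set $\tilde w=\psi+(w-\psi)*\zeta_{1/(8N)}$. By Jensen's inequality, its $H_{\rm hom}$-energy in $Q_{r+1/N}(x)$ exceeds that infimum by at most $C[\psi]^{\bar p}/N$. Also $[\tilde w]\le CN^{n+2}$. So $\D\tilde w$ oscillates by less than $1/N$ on each cube of the grid $\delta L^2\Z^n$. On every such cube that meets $Q_{r+1/(4N)}(x)$, add to $\tilde w$ a compactly supported perturbation given by \eqref{eq:up}, with $\xi$ the value of $\D\tilde w$ at its centre. Elsewhere $\tilde w=\psi$, on a set of measure at most $C/N$. This proves $H^\delta\preceq_\e H_{\rm hom}$.
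\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stoch}]
We may use the same $k'$ for $W$ and $g$. Let $N_*(\omega)\ge N_0$ be the least integer such that the conclusion of Proposition \ref{prop:stoch} holds for both integrands and all $N\ge N_*$. Then $\mathbb P(N_*>N)\le Ce^{-N}$. Set $\delta_0=N_*^{-k'}$. For $\delta\le\delta_0$, take $N=\lfloor\delta^{-1/k'}\rfloor$ and apply Theorem \ref{thm:main} with $\e=N^{-1/2}$. Since \eqref{eq:main1} and \eqref{eq:main2} remain true when $\rho$ is increased, the claim follows after decreasing $\gamma$.
\end{proof}

\end{document}
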